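\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cang}{\widetilde{\angle}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed points for groups acting on affine buildings]{Fixed points in Hadamard spaces for groups acting on affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a unimodular group acting geometrically on a thick affine building of dimension $n \geq 2$ has a fixed point in every Hadamard space whose Izeki--Nayatani invariant is below an explicit positive threshold. The threshold is at least $1-(24/n)^2$, which is optimal up to the constant $24$. In types $\widetilde{A}_2$ and $\widetilde{C}_2$ it tends to $5/9$ and $3/4$ as the thickness grows, and both limits are optimal. These results follow from two general criteria for groups acting on partite complexes.
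\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hadamard space} is a complete CAT(0) space. A locally compact group $G$ has the \emph{fixed point property} for a Hadamard space $Y$ if every continuous isometric action of $G$ on $Y$ fixes a point. An action on a simplicial complex is \emph{geometric} if it is cocompact and the stabilizers of simplices are compact and open. All affine buildings below are irreducible.

Oppenheim \cite{Opp} proved that a unimodular group acting geometrically on a thick affine building $X$ of dimension $\geq 2$ has property (T). Equivalently, such a group has the fixed point property for Hilbert spaces \cite[Theorem 2.12.4]{BHV}. It does not have this property for the Hadamard space $X$, and we ask where the transition occurs. The usual scale for such questions is the Izeki--Nayatani invariant $\delta(Y) \in [0,1]$, recalled in Definition \ref{delta def}. It measures how singular $Y$ is, and it vanishes for Hilbert spaces, Hadamard manifolds and trees. Our main result is the following.

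\begin{theorem}
\label{main thm}
Let $X$ be an affine building of dimension $n \geq 2$ in which every codimension-one simplex lies in at least $q+1 \geq 3$ chambers, and let $G$ be a locally compact, unimodular group acting geometrically on $X$. Denote
$$\vartheta_m = \arccos \left( \frac{2\sqrt{q}}{q+1} \cos \frac{\pi}{m} \right).$$
Then $G$ has the fixed point property for a Hadamard space $Y$ in each of the following cases:
\begin{enumerate}
\item $\delta(Y) < 1 - \left( \frac{24}{n} \right)^2$.
\item $\delta(Y) < 1 - \big( \frac{\pi}{3 \vartheta_3} \big)^2$.
\item $X$ is of type $\widetilde{C}_2$ and $\delta(Y) < 1 - \big( \frac{\pi}{4 \vartheta_4} \big)^2$, or $X$ is of type $\widetilde{G}_2$ and $\delta(Y) < 1 - \big( \frac{\pi}{2 \vartheta_3 + 2 \vartheta_6} \big)^2$.
\end{enumerate}
\end{theorem}

The bound in (2) is always greater than $1/17$, so Oppenheim's theorem is the special case in which $Y$ is a Hilbert space. As $q \to \infty$, the bound in (2) tends to $5/9$ and the bounds in (3) tend to $3/4$. The next result shows that little room is left for improvement.

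\begin{theorem}
\label{sharp thm}
An affine building $X$ of dimension $n \geq 2$ satisfies $\delta(X) \leq 1 - \frac{1}{32 n^2}$. If $X$ is of type $\widetilde{A}_2$, $\widetilde{C}_2$ or $\widetilde{G}_2$, then $\delta(X)$ is at most $5/9$, $3/4$ or $8/9$, respectively.
\end{theorem}

Indeed, let $\delta_c (G)$ be the infimum of $\delta(Y)$ over all Hadamard spaces $Y$ for which $G$ fails to have the fixed point property. Then $\delta_c (G) \leq \delta (X)$, so for every $G$ as in Theorem \ref{main thm},
$$\frac{1}{32 n^2} \leq 1 - \delta_c (G) \leq \frac{576}{n^2}.$$
Moreover, $\delta_c (G) = \frac{5}{9} - O(q^{-1/2})$ in type $\widetilde{A}_2$ and $\delta_c (G) = \frac{3}{4} - O(q^{-1/2})$ in type $\widetilde{C}_2$. We do not know whether $\delta_c (G) = \delta (X)$ in general. In particular, in type $\widetilde{G}_2$ we leave open the gap between $3/4$ and $8/9$.

Fixed point theorems for non-linear targets under spectral conditions on links go back to Wang \cite{Wang}, Pansu \cite{Pansu} and Gromov \cite{Gromov}. The closest earlier result is that of Izeki and Nayatani \cite{IN}. In type $\widetilde{A}_2$ it gives a fixed point when $(1-\delta(Y))(1-\cos \vartheta_3) > \frac{1}{2}$. This is more restrictive than (2) for every $q$, and their criterion always requires $\delta(Y) < \frac{1}{2}$. For a given $\delta_0<1$, groups with the fixed point property for all $Y$ with $\delta (Y) \leq \delta_0$ were obtained by random constructions \cite{IKN2, NS}. By (1), every cocompact lattice in a simple $p$-adic group of large enough rank is such a group. Izeki, Kondo and Nayatani \cite{IKN2} bounded $\delta$ away from $1$ for the buildings of $\mathrm{PGL}_{n+1} (\mathbb{Q}_p)$ with $n$ fixed, and the first bound in Theorem \ref{sharp thm} is proved by their method of radial embeddings. In a different direction, property (T) has been strengthened to Banach spaces for classical buildings \cite{Lafforgue, Liao} and for $\widetilde{A}_2$ buildings \cite{LSW}. For Lie groups, classes of Banach targets that grow with the rank appear in \cite{LMS}.

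Theorem \ref{main thm} is deduced from two criteria for groups acting on partite complexes. The first, Theorem \ref{first criterion}, extends to Hadamard spaces the cosine matrix criterion of \cite{Opp}, which builds on \cite{DJ, Kassabov, GRO}. To obtain sharp angles we regard links as metric graphs, as is done in the theory of harmonic maps on complexes \cite{DM}. The second, Theorem \ref{second criterion}, uses the length of the Coxeter diagram. We project an equivariant map onto a nested sequence of convex sets, indexed by the balls in the diagram, and average the projections. This gains a factor of order $n^2$ in the energy.

\section{Preliminaries}

\subsection{Hadamard spaces}

We refer to \cite{BH, Sturm} for the facts in this subsection. Let $Y$ be a Hadamard space. For $x,y \neq z$, we write $\angle_z (x,y)$ for the Alexandrov angle and $\cang_z (x,y)$ for the angle in a Euclidean comparison triangle. Then $\angle_z (x,y) \leq \cang_z (x,y)$. If $y_0, \dots, y_N$ lie in this order on a geodesic that avoids $z$, then Alexandrov's lemma gives
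\begin{equation}
\label{alexandrov}
\sum_{k=1}^N \cang_z (y_{k-1}, y_k) \leq \cang_z (y_0, y_N).
\end{equation}

Let $C \subseteq Y$ be non-empty, closed and convex. The function $d(\cdot, C)$ is convex, and the nearest point projection $P$ onto $C$ satisfies
\begin{equation}
\label{pythagoras}
d(y,z)^2 \geq d(y, Py)^2 + d(Py, z)^2 \qquad (y \in Y,\ z \in C).
\end{equation}
Also, $\angle_{Py} (y,z) \geq \frac{\pi}{2}$ whenever this angle is defined.

For a compactly supported probability measure $\nu$ on $Y$, the function $z \mapsto \int d(y,z)^2 d\nu (y)$ has a unique minimizer, the \emph{barycenter} $\bary (\nu)$. The minimum is denoted $\Var (\nu)$. We have
\begin{equation}
\label{variance}
\Var (\nu) \leq \frac{1}{2} \iint d(x,y)^2 d\nu (x) d\nu (y),
\end{equation}
with equality in a Hilbert space. Jensen's inequality $f(\bary (\nu)) \leq \int f d\nu$ holds for every continuous convex function $f$.

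\subsection{The Izeki--Nayatani invariant}

\begin{definition}\cite{IN}
\label{delta def}
Let $\nu$ be a finitely supported probability measure on $Y$ that is not a point mass. Define
$$\delta (\nu) = \inf_\Phi \frac{\Vert \int \Phi \, d\nu \Vert^2}{\int \Vert \Phi \Vert^2 d\nu},$$
where $\Phi$ runs over the $1$-Lipschitz maps from $\supp \nu$ to a Hilbert space with $\Vert \Phi (y) \Vert = d(y, \bary (\nu))$ for all $y$. Define $\delta (Y) = \sup_\nu \delta (\nu)$, and $\delta (Y)=0$ if $Y$ is a point.
\end{definition}

The logarithm map from $Y$ to its tangent cone at $\bary (\nu)$ is $1$-Lipschitz and preserves distances to the base point. It sends $\nu$ to a measure $\nu'$ whose barycenter is the apex, and so $\delta (\nu) \leq \delta (\nu')$. The class of Hadamard spaces with $\delta \leq \delta_0$ is closed under rescaling, finite products, ultralimits and passing to closed convex subsets (see \cite{IN, IKN1, Toyoda}). These facts are needed only in Section \ref{sharp sec}. The fixed point theorems use $\delta$ through the following lemma alone.

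\begin{lemma}
\label{delta lemma}
Let $K \subseteq Y$ be compact and let $\nu$ be a probability measure on $K$. There is a $1$-Lipschitz map $\Phi$ from $K$ to a Hilbert space with $\Var (\Phi_* \nu) \geq (1-\delta (Y)) \Var (\nu)$.
\end{lemma}

\begin{proof}
Choose finite sets $F_k \subseteq K$ and Borel maps $r_k : K \to F_k$ that move points by at most $\frac{1}{k}$. Let $\nu_k$ be $(1-\frac{1}{k}) (r_k)_* \nu$ plus $\frac{1}{k}$ times the uniform probability measure on $F_k$. Then $\nu_k \to \nu$ weakly and $\Var (\nu_k) \to \Var (\nu)$. Since $\Var (\Phi_* \nu_k) = \int \Vert \Phi \Vert^2 d\nu_k - \Vert \int \Phi \, d\nu_k \Vert^2$ for every $\Phi$, Definition \ref{delta def} provides $1$-Lipschitz maps $\Phi_k$ on $F_k$ with
$$\Var ((\Phi_k)_* \nu_k) \geq \left( 1-\delta (Y) - \tfrac{1}{k} \right) \Var (\nu_k).$$
The pseudo-metrics $\Vert \Phi_k (r_k x) - \Phi_k (r_k y) \Vert$ on $K$ are at most $d(x,y) + \frac{2}{k}$, so a subsequence converges uniformly. The limit is a Hilbertian pseudo-metric bounded by $d$. By the equality case of \eqref{variance}, any map $\Phi$ that realizes it has the required property.
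\end{proof}

\subsection{Angles between subspaces}

For closed subspaces $U,V$ of a real Hilbert space $\HH$, let $\cos \angle (U,V)$ be the least $c \geq 0$ such that $\vert \langle u,v \rangle \vert \leq c \Vert u \Vert \Vert v \Vert$ for all $u \in U$ and $v \in V$ orthogonal to $U \cap V$.

\begin{theorem}\cite[Theorem 5.1]{Kassabov}
\label{Kas thm}
Let $(U_j)_{j \in J}$ be finitely many closed subspaces of $\HH$. Assume that the matrix with diagonal entries $1$ and off-diagonal entries $-\cos \angle (U_i, U_j)$ has smallest eigenvalue $\geq \lambda > 0$. Then for every $u \in \HH$,
$$\lambda \dist \Big( u, \bigcap_{j \in J} U_j \Big)^2 \leq \sum_{j \in J} \dist (u, U_j)^2.$$
\end{theorem}

\begin{lemma}
\label{linear path lemma}
Assume that $\cos \angle (U,V) \leq \cos \theta$, where $0 < \theta \leq \frac{\pi}{2}$. For every Lipschitz path $u : [0,1] \to \HH$ with $u(0) \in U$ and $u(1) \in V$, there is $u_0 \in U \cap V$ such that
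$$\theta^2 \int_0^1 \Vert u - u_0 \Vert^2 \leq \int_0^1 \Vert u' \Vert^2.$$
\end{lemma}

\begin{proof}
Write $u = w+v$ with $w(t) \in U \cap V$ and $v(t) \perp U \cap V$, and put $u_0 = \int w$. The Poincar\'e inequality on $[0,1]$ gives $\pi^2 \int \Vert w - u_0 \Vert^2 \leq \int \Vert w' \Vert^2$. Since $\theta < \pi$, among paths with given endpoints the quantity $\int (\Vert v' \Vert^2 - \theta^2 \Vert v \Vert^2)$ is minimized by the solution of $v'' = -\theta^2 v$. The minimum is
$$\frac{\theta}{\sin \theta} \Big( (\Vert v(0) \Vert^2 + \Vert v(1) \Vert^2) \cos \theta - 2 \langle v(0), v(1) \rangle \Big),$$
which is non-negative by the assumption on the angle.
\end{proof}

\subsection{Partite complexes}
\label{partite subsec}

Let $n \geq 2$ and $I = \{0, \dots, n\}$. A pure $n$-dimensional simplicial complex $X$ is \emph{partite} if its vertices are assigned types in $I$ so that every $n$-simplex has one vertex of each type. The $n$-simplices are called \emph{chambers}, and the set of chambers is denoted $X(n)$. Two chambers are \emph{$i$-adjacent} if they have the same face of type $I \setminus \{i\}$. For $J \subseteq I$, a \emph{$J$-residue} is a class of the equivalence relation generated by $j$-adjacency for $j \in J$. The complex is \emph{gallery connected} if $X(n)$ is a single $I$-residue.

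Assume that the $1$-dimensional links of $X$ are finite and connected. An $\{i,j\}$-residue is then the edge set of a bipartite graph, namely the link of a simplex of type $I \setminus \{i,j\}$. Let $\lambda_{i,j}$ be the supremum, over these graphs, of the norm of the simple random walk on functions whose degree-weighted mean vanishes on each side. For a graph with more than one edge, this norm is the second largest eigenvalue. It vanishes exactly for complete bipartite graphs. The \emph{diagram} of $X$ is the graph on $I$ in which $i \neq j$ are joined when $\lambda_{i,j} > 0$.

Let $R$ be a finite $J$-residue, and let $\ell^2 (R; \HH)$ be formed with the uniform probability measure on $R$. For $j \in J$, let $U_j \subseteq \ell^2 (R;\HH)$ consist of the maps that are constant on $\{j\}$-residues. Then $\bigcap_{j \in J} U_j$ consists of the constant maps. On an $\{i,j\}$-residue, the elements of $U_i$ and $U_j$ are the functions on the two sides of the link. Splitting $R$ into such residues, we get
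\begin{equation}
\label{angle bound}
\cos \angle (U_i, U_j) \leq \lambda_{i,j}.
\end{equation}

For $0 \leq \delta \leq 1$ and $i \neq j$, define
$$\theta_{i,j} (\delta) = \begin{cases}
\sqrt{1-\delta} \, \arccos \lambda_{i,j} & \lambda_{i,j} > 0, \\
\pi/2 & \lambda_{i,j} = 0.
\end{cases}$$
Let $\A_\delta (X)$ be the $(n+1) \times (n+1)$ matrix with diagonal entries $1$ and off-diagonal entries $-\cos \theta_{i,j} (\delta)$. The matrix $\A_0 (X)$ has off-diagonal entries $-\lambda_{i,j}$, and is the cosine matrix of \cite{GRO, Opp}.

\section{Fixed point criteria for a group acting on a partite complex}
\label{criteria sec}

Throughout this section we make the same assumptions as in \cite[Section 3]{Opp}. The complex $X$ is partite, pure $n$-dimensional and gallery connected, and its $1$-dimensional links are finite and connected. The group $G$ is locally compact and unimodular. It acts cocompactly on $X$, and the stabilizers of simplices of dimension $\geq n-2$ are compact and open. By cocompactness, $\lambda_{i,j}<1$ for all $i \neq j$. We fix a continuous isometric action of $G$ on a Hadamard space $Y$ and write $\delta = \delta (Y)$.

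\begin{remark}
The type-preserving elements of $G$ form an open subgroup of finite index (see \cite[Remark 3.1]{Opp}). If this subgroup fixes a point of $Y$, then $G$ has a finite orbit and fixes its barycenter. We therefore assume from now on that $G$ preserves types.
\end{remark}

Let $\mu$ be a Haar measure on $G$ and let $\Sigma$ be a set of representatives for the orbits in $X(n)$. For a $G$-invariant function $f$ on $X(n)$, put $\mathbb{E} f = \sum_{\sigma \in \Sigma} f(\sigma) / \mu (G_\sigma)$. If the $J$-residues are finite, let $M_J$ be the operator of averaging over them. Then
\begin{equation}
\label{mass transport}
\mathbb{E} f = \mathbb{E} (M_J f).
\end{equation}
Indeed, for an invariant function $F \geq 0$ on pairs of chambers, $\mathbb{E} \sum_{\sigma'} F(\cdot, \sigma')$ is the sum of $F(\sigma, \sigma')/\mu (G_\sigma \cap G_{\sigma'})$ over the orbits of pairs. By unimodularity the summands do not depend on the representatives, so this sum also equals $\mathbb{E} \sum_{\sigma} F(\sigma, \cdot)$. Now take $F(\sigma, \sigma') = f(\sigma')/\vert R \vert$ if $\sigma$ and $\sigma'$ lie in the same $J$-residue $R$, and $F = 0$ otherwise.

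Let $Z$ be the space of equivariant maps $\phi : X(n) \to Y$, with the metric
$$d(\phi, \psi)^2 = \mathbb{E} \, d(\phi (\cdot), \psi (\cdot))^2.$$
It is a finite product of rescaled fixed point sets of compact groups, and hence a non-empty Hadamard space. Let $Z_J$ be the closed convex set of maps that are constant on $J$-residues, and abbreviate $Z_i = Z_{\{i\}}$ and $Z_{i,j} = Z_{\{i,j\}}$. Thus $Z_J = \bigcap_{j \in J} Z_j$, and $G$ fixes a point of $Y$ if and only if $Z_I \neq \emptyset$.

If the $J$-residues are finite, let $P_J \phi (\sigma)$ be the barycenter of the values of $\phi$ on the $J$-residue of $\sigma$. By \eqref{mass transport}, $P_J$ is the nearest point projection onto $Z_J$. We write $P_i = P_{\{i\}}$ and define the \emph{energy} of $\phi$ by
$$E (\phi) = \sum_{i \in I} d(\phi, Z_i)^2.$$

\begin{lemma}
\label{iteration lemma}
Assume that there are constants $r<1$ and $C$ such that for every $\phi \in Z$ there is $\phi' \in Z$ with $E(\phi') \leq r E(\phi)$ and $d(\phi, \phi')^2 \leq C E(\phi)$. Then $G$ fixes a point of $Y$.
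\end{lemma}

\begin{proof}
Iterating $\phi \mapsto \phi'$ gives a Cauchy sequence. Its limit has energy $0$, so it lies in $Z_I$.
\end{proof}

\begin{lemma}
\label{commuting lemma}
Let $J, J' \subseteq I$ be disjoint sets that are not joined by an edge of the diagram, and assume that the $(J \cup J')$-residues are finite. Then $P_J (Z_{J'}) \subseteq Z_{J \cup J'}$.
\end{lemma}

\begin{proof}
For $j \in J$ and $j' \in J'$, the $\{j,j'\}$-residues are edge sets of complete bipartite graphs, so $M_{\{j\}}$ and $M_{\{j'\}}$ commute. On each $(J \cup J')$-residue, $M_J$ is the orthogonal projection onto the intersection of the images of the $M_{\{j\}}$. Hence $M_J$ also commutes with $M_{\{j'\}}$.

Let $\phi \in Z_{J'}$, and apply this to the indicator functions of the sets $\phi^{-1}(y)$. We find that $\phi$ has the same distribution on the $J$-residues of any two $j'$-adjacent chambers. Thus $P_J \phi \in Z_{j'}$.
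\end{proof}

We will need two Poincar\'e inequalities in $Z$.

\begin{lemma}
\label{path lemma}
Let $i \neq j$, and let $c : [0,1] \to Z$ be an $L$-Lipschitz path with $c(0) \in Z_i$ and $c(1) \in Z_j$. There is $z \in Z_{i,j}$ such that
$$(1-\delta) (\arccos \lambda_{i,j})^2 \int_0^1 d(c(t), z)^2 dt \leq L^2.$$
\end{lemma}

\begin{proof}
Write $c_\sigma (t) = c(t)(\sigma)$. These are Lipschitz paths in $Y$, and their speeds satisfy $\mathbb{E} \vert c_\sigma' (t) \vert^2 \leq L^2$ for almost every $t$. For an $\{i,j\}$-residue $R$, let $\nu_R$ be the image of the uniform probability measure on $R \times [0,1]$ under $(\sigma, t) \mapsto c_\sigma (t)$. Take $\Phi$ from Lemma \ref{delta lemma} for $\nu_R$. The path $u(t) = (\Phi (c_\sigma (t)))_{\sigma \in R}$ in $\ell^2 (R;\HH)$ goes from $U_i$ to $U_j$, and $U_i \cap U_j$ consists of the constants. By Lemma \ref{linear path lemma} and \eqref{angle bound},
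$$(1-\delta) (\arccos \lambda_{i,j})^2 \Var (\nu_R) \leq \int_0^1 \Vert u' \Vert^2 \leq \frac{1}{\vert R \vert} \sum_{\sigma \in R} \int_0^1 \vert c_\sigma' \vert^2.$$
Let $z$ be the map that equals $\bary (\nu_R)$ on each $R$. It is equivariant, so $z \in Z_{i,j}$, and the lemma follows from \eqref{mass transport}.
\end{proof}

\begin{lemma}
\label{residue lemma}
Assume that $\A_0 (X)$ has smallest eigenvalue $\lambda_X > 0$ and that the $J$-residues are finite. Then for every $\phi \in Z$,
$$(1-\delta) \lambda_X \, d(\phi, Z_J)^2 \leq E(\phi).$$
\end{lemma}

\begin{proof}
Let $R$ be a $J$-residue and let $\nu_R$ be the distribution of $\phi$ on $R$. Take $\Phi$ from Lemma \ref{delta lemma} for $\nu_R$ and the finite set $K = \phi (R) \cup \bigcup_{j \in J} P_j \phi (R)$. Put $u = \Phi \circ \phi \in \ell^2 (R;\HH)$, and note that $\Phi \circ P_j \phi \in U_j$. The spectral radius of a non-negative matrix is monotone in its entries, so by \eqref{angle bound}, Theorem \ref{Kas thm} applies with $\lambda = \lambda_X$. Therefore
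$$(1-\delta) \lambda_X \Var (\nu_R) \leq \sum_{j \in J} \dist (u, U_j)^2 \leq \sum_{j \in J} \frac{1}{\vert R \vert} \sum_{\sigma \in R} d(\phi (\sigma), P_j \phi (\sigma))^2.$$
Now apply \eqref{mass transport}.
\end{proof}

The next proposition bounds the angle between $Z_i$ and $Z_j$. We would like to apply Lemma \ref{path lemma} to a circular arc whose center is also its barycenter in $Z_{i,j}$. The arc depends on its center, so we find the center by Brouwer's theorem.

\begin{proposition}
\label{angle prop}
Let $i \neq j$, $a \in Z_i \setminus Z_{i,j}$ and $b \in Z_j \setminus Z_{i,j}$. Then
$$\sup_{z \in Z_{i,j}} \cang_z (a,b) \geq \theta_{i,j} (\delta).$$
\end{proposition}

\begin{proof}
If $\lambda_{i,j} = 0$, then $z = P_j a$ lies in $Z_{i,j}$ by Lemma \ref{commuting lemma}, and $\cang_z (a,b) \geq \frac{\pi}{2}$ by \eqref{pythagoras}. If the geodesic $[a,b]$ meets $Z_{i,j}$, the supremum is $\pi$. So we assume that $\lambda_{i,j} > 0$ and that the distance $r$ between $[a,b]$ and $Z_{i,j}$ is positive.

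Divide $[a,b]$ into $N$ equal parts by points $a = y_0, \dots, y_N = b$. For $z \in Z_{i,j}$ and $1 \leq k \leq N$, put
$$\beta_k (z) = \cang_z (y_{k-1}, y_k) + N^{-2}.$$
Since $d(z,y_k) \geq r$ for all $k$, we have $\beta_k (z) \leq \varepsilon_N$, where $\varepsilon_N$ does not depend on $k$ or $z$ and tends to $0$ as $N \to \infty$.

For a probability vector $w = (w_1, \dots, w_N)$, let $z(w)$ be the minimizer of $\sum_k w_k d(\cdot, y_k)^2$ on $Z_{i,j}$. These functions are uniformly strongly convex, so $z(w)$ is unique and depends continuously on $w$. Send $w$ to the probability vector proportional to $\big( \beta_k (z(w)) / d(z(w), y_k) \big)_k$. This is a continuous self-map of a simplex, so it has a fixed point $w$. Denote $z = z(w)$, $\beta_k = \beta_k (z)$ and $B = \sum_k \beta_k$.

Let $z' \in Z_{i,j} \setminus \{z\}$. The first variation formula \cite[Corollary II.3.6]{BH} along $[z,z']$ gives $\sum_k w_k d(z,y_k) \cos \angle_z (y_k, z') \leq 0$. By the choice of $w$, this says that
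$$\sum_{k=1}^N \beta_k \cos \angle_z (y_k, z') \leq 0.$$
For $0 \leq k \leq N$, let $x_k$ be the point of $[z,y_k]$ at distance $r$ from $z$. The CAT(0) law of cosines gives $d(x_k, z')^2 \geq r^2 - 2 r \, d(z,z') \cos \angle_z (y_k, z')$. Hence
\begin{equation}
\label{centered}
\sum_{k=1}^N \frac{\beta_k}{B} \, d(x_k, z')^2 \geq r^2 \qquad \text{for every } z' \in Z_{i,j},
\end{equation}
where the case $z' = z$ is trivial.

By convexity, $x_0 \in Z_i$ and $x_N \in Z_j$. By comparison, $d(x_{k-1}, x_k) \leq r \beta_k$. Let $c : [0,1] \to Z$ traverse the geodesics $[x_{k-1}, x_k]$ in order, the $k$-th one at constant speed and in time $\beta_k / B$. This path is $rB$-Lipschitz, and during the $k$-th time interval it is within $r \varepsilon_N$ of $x_k$. By \eqref{centered} and Minkowski's inequality,
$$\left( \int_0^1 d(c(t), z')^2 dt \right)^{1/2} \geq r (1-\varepsilon_N) \qquad \text{for every } z' \in Z_{i,j}.$$
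Lemma \ref{path lemma} and \eqref{alexandrov} now give
$$(1-\varepsilon_N) \, \theta_{i,j} (\delta) \leq B \leq \cang_z (a,b) + \frac{1}{N}.$$
Letting $N \to \infty$ finishes the proof.
\end{proof}

We can now prove the two criteria. When $Y$ is a Hilbert space, the first one is the criterion of \cite{Opp}.

\begin{theorem}
\label{first criterion}
Let $X$, $G$ and $Y$ be as above. If $\A_{\delta (Y)} (X)$ is positive definite, then $G$ fixes a point of $Y$.
\end{theorem}

\begin{proof}
Write $\A = \A_\delta (X)$ and let $\lambda \in (0,1]$ be its smallest eigenvalue. Fix $\phi \in Z$, and put $a_i = P_i \phi$ and $d_i = d(\phi, a_i)$. We claim that for all $i,j$,
\begin{equation}
\label{cosine ineq}
d(a_i, a_j)^2 \leq d_i^2 + d_j^2 - 2 \A [i,j] \, d_i d_j.
\end{equation}
This is clear if $i = j$ or $d_i d_j = 0$. If $i \neq j$ and either $a_i \in Z_j$ or $a_j \in Z_i$, it follows from \eqref{pythagoras}, because $\A [i,j] \leq 0$. In the remaining case, every $z \in Z_{i,j}$ satisfies
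$$\cang_{a_i} (\phi, a_j) + \cang_{a_i} (a_j, z) \geq \angle_{a_i} (\phi, z) \geq \frac{\pi}{2},$$
and the same holds with $i$ and $j$ exchanged. The angles of the comparison triangles of $(\phi, a_i, a_j)$ and $(z, a_i, a_j)$ add up to $2 \pi$, so
$$\cang_\phi (a_i, a_j) + \cang_z (a_i, a_j) \leq \pi.$$
By Proposition \ref{angle prop}, $\cang_\phi (a_i, a_j) \leq \pi - \theta_{i,j} (\delta)$, which is \eqref{cosine ineq}.

Let $s = \frac{\lambda}{n+1}$, and let $\phi_i$ be the point of $[\phi, a_i]$ at distance $s d_i$ from $\phi$. By the CAT(0) inequality and \eqref{cosine ineq},
\begin{align*}
d(\phi_i, Z_j)^2 \leq d(\phi_i, a_j)^2 & \leq (1-s) d_j^2 + s \, d(a_i, a_j)^2 - s(1-s) d_i^2 \\
& \leq d_j^2 - 2 s \A [i,j] \, d_i d_j + s^2 d_i^2.
\end{align*}
Summing over $j$ and averaging over $i$, we obtain
$$\frac{1}{n+1} \sum_{i \in I} E(\phi_i) \leq \left( 1 - \frac{2 s \lambda}{n+1} + s^2 \right) E(\phi) = (1-s^2) E(\phi).$$
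Thus $E(\phi_i) \leq (1-s^2) E(\phi)$ for some $i$. Since $d(\phi, \phi_i)^2 \leq E(\phi)$, Lemma \ref{iteration lemma} applies.
\end{proof}

\begin{theorem}
\label{second criterion}
Let $X$, $G$ and $Y$ be as above. Assume that $X$ is locally finite, that its diagram is connected, and that $\A_0 (X)$ has smallest eigenvalue $\lambda_X > 0$. Let $S_0, \dots, S_D$ be the non-empty spheres around some node of the diagram, ordered by radius, and let $w = \max_k \vert S_k \vert$. If
$$1 - \delta (Y) > \frac{4 w}{\lambda_X D (D+1)},$$
then $G$ fixes a point of $Y$.
\end{theorem}

\begin{proof}
By local finiteness, the $J$-residues are finite for every $J \neq I$. Put $\kappa = \frac{1}{(1-\delta) \lambda_X}$ and $J_k = \bigcup_{l<k} S_l$. Given $\phi \in Z$, define
$$a_0 = P_{I \setminus S_0} \phi, \qquad a_k = P_{J_k} a_0 \quad (1 \leq k \leq D).$$
No edge of the diagram joins $J_k$ to $\bigcup_{l>k} S_l$. Hence Lemma \ref{commuting lemma} gives
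\begin{equation}
\label{one sphere}
a_k \in Z_{I \setminus S_k} \qquad (0 \leq k \leq D).
\end{equation}

Let $e_k = d(a_{k-1}, a_k)$ for $1 \leq k \leq D$. Since $a_k \in Z_{J_{k-1}}$, inequality \eqref{pythagoras} gives $d(a_0, a_k)^2 \geq d(a_0, a_{k-1})^2 + e_k^2$. Also, by Lemma \ref{residue lemma},
$$d(a_0, a_D) = d(a_0, Z_{J_D}) \leq d(a_0, \phi) + d(\phi, Z_{J_D}) \leq 2 \sqrt{\kappa E(\phi)}.$$
It follows that $d(\phi, a_k)^2 \leq 9 \kappa E(\phi)$ for all $k$, and that
\begin{equation}
\label{sum of squares}
\sum_{k=1}^D e_k^2 \leq 4 \kappa E(\phi).
\end{equation}

Let $\phi'$ be the barycenter in $Z$ of $a_0, \dots, a_D$, taken with equal weights. By Jensen's inequality, $d(\phi, \phi')^2 \leq 9 \kappa E(\phi)$. Let $j \in S_k$. By \eqref{one sphere}, $a_l \in Z_j$ for every $l \neq k$. Applying Jensen's inequality to $d(\cdot, Z_j)$, we get
$$d(\phi', Z_j) \leq \frac{d(a_k, Z_j)}{D+1} \leq \frac{\min (e_k, e_{k+1})}{D+1},$$
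with the convention $e_0 = e_{D+1} = \infty$.

Choose $k_0$ for which $e_{k_0}$ is smallest. Bound $\min (e_k, e_{k+1})$ by $e_{k+1}$ when $k < k_0$ and by $e_k$ when $k \geq k_0$. This yields
$$\sum_{k=0}^D \min (e_k, e_{k+1})^2 \leq e_{k_0}^2 + \sum_{k=1}^D e_k^2 \leq \frac{D+1}{D} \sum_{k=1}^D e_k^2.$$
Together with \eqref{sum of squares}, we conclude that
$$E(\phi') \leq \frac{4 w \kappa}{D(D+1)} E(\phi).$$
The factor is less than $1$ by assumption, so Lemma \ref{iteration lemma} applies.
\end{proof}

\section{Fixed points for groups acting on affine buildings}

Let $X$, $G$ and $q$ be as in Theorem \ref{main thm}. Since the action is geometric, $X$ is locally finite and the assumptions of Section \ref{criteria sec} hold. Let $(m_{i,j})$ be the Coxeter matrix of $X$. The $1$-dimensional links are generalized $m_{i,j}$-gons with $m_{i,j} \in \{2,3,4,6\}$, and the diagram of $X$ is the underlying graph of its Coxeter diagram. Let $\mathcal{C}$ be the matrix with zero diagonal and off-diagonal entries $\cos (\pi / m_{i,j})$. Since the type is affine, $\mathcal{C}$ has spectral radius $1$.

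The following is a quantitative form of \cite[Lemma 4.5]{GRO}.

\begin{lemma}
\label{eigenvalue lemma}
Let $\rho = \frac{2 \sqrt{q}}{q+1}$. Then $\lambda_{i,j} \leq \rho \cos (\pi / m_{i,j})$ for all $i \neq j$, and the smallest eigenvalue of $\A_0 (X)$ satisfies $\lambda_X \geq 1 - \rho > \frac{1}{18}$.
\end{lemma}

\begin{proof}
If $m_{i,j} = 2$, then $\lambda_{i,j} = 0$. Consider a generalized $m$-gon with $m \in \{3,4,6\}$ and degrees $s+1, t+1 \geq q+1$, where $s=t$ if $m=3$. By \cite{FH}, the second eigenvalue $\lambda$ of its random walk satisfies
$$\lambda^2 = \frac{s+t+2 \sqrt{st} \cos (2 \pi / m)}{(s+1)(t+1)} \leq \frac{2(s+t)}{(s+1)(t+1)} \cos^2 \frac{\pi}{m}.$$
The right-hand side is decreasing in $s$ and in $t$, so it is at most $\rho^2 \cos^2 \frac{\pi}{m}$. Monotonicity of the spectral radius then gives $\lambda_X \geq 1 - \rho \geq 1 - \frac{2 \sqrt{2}}{3} > \frac{1}{18}$.
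\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Write $\delta = \delta (Y)$.

(1) The assumption forces $n \geq 25$, so $X$ is of type $\widetilde{A}_n$, $\widetilde{B}_n$, $\widetilde{C}_n$ or $\widetilde{D}_n$. Take the spheres around any node in type $\widetilde{A}_n$, and around a leaf of the diagram in the other types. Then $w \leq 2$ and $D \geq n/2$. By Lemma \ref{eigenvalue lemma},
$$\frac{4w}{\lambda_X D(D+1)} < \frac{8 \cdot 18 \cdot 4}{n^2} = \left( \frac{24}{n} \right)^2 < 1 - \delta,$$
and Theorem \ref{second criterion} gives a fixed point.

(2) The function $f(x) = \arccos (\rho \cos x)$ satisfies $f(x) \geq x$ and $f'(x) \leq 1$ on $(0, \frac{\pi}{2}]$. Hence $f(x)/x$ is non-increasing, and so $m \vartheta_m \geq 3 \vartheta_3$ for $m \geq 3$. Whenever $m = m_{i,j} \geq 3$, Lemma \ref{eigenvalue lemma} and the assumption give
$$\theta_{i,j} (\delta) \geq \sqrt{1-\delta} \, \vartheta_m > \frac{\pi}{m}.$$
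Whenever $m_{i,j}=2$, we have $\theta_{i,j} (\delta) = \frac{\pi}{2}$. Thus there is $r<1$ such that $0 \leq \cos \theta_{i,j} (\delta) \leq r \, \mathcal{C} [i,j]$ for all $i \neq j$. It follows that $\A_\delta (X)$ is positive definite, and Theorem \ref{first criterion} applies.

(3) The three angles $\theta_{i,j} (\delta)$ are $\frac{\pi}{2}$ and two numbers $\alpha, \beta \in [0, \frac{\pi}{2}]$. The matrix $\A_\delta (X)$ is positive definite exactly when $\cos^2 \alpha + \cos^2 \beta < 1$, that is, when $\alpha + \beta > \frac{\pi}{2}$. By Lemma \ref{eigenvalue lemma}, $\alpha + \beta$ is at least $2 \vartheta_4 \sqrt{1-\delta}$ in type $\widetilde{C}_2$ and at least $(\vartheta_3 + \vartheta_6) \sqrt{1-\delta}$ in type $\widetilde{G}_2$. In both cases this exceeds $\frac{\pi}{2}$ by assumption, and Theorem \ref{first criterion} applies.
\end{proof}

\section{Sharpness of the thresholds}
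\label{sharp sec}

It remains to prove Theorem \ref{sharp thm}. The two-dimensional case uses the following lemma.

\begin{lemma}
\label{right angled lemma}
Let $T$ be the Euclidean cone over a finite bipartite graph whose edges have length $\frac{\pi}{2}$. Then $\delta (T) = 0$.
\end{lemma}

\begin{proof}
Build the graph one vertex at a time. The earlier neighbors of a new vertex are at mutual distance $\geq \pi$, so the cone $C$ over them is convex in the cone $Y$ built so far. Adding the vertex replaces $Y$ by the space $Y'$ obtained by gluing $C \times [0, \infty)$ to $Y$ along $C \times \{0\}$. It is therefore enough to show that $\delta (Y) = 0$ implies $\delta (Y') = 0$.

For $M \geq 1$, let $W_M$ be the warped product $Y \times_f \R$ with $f = 1 + M d(\cdot, C)$. Since $f$ is positive, Lipschitz and convex, $W_M$ is a Hadamard space \cite{AB}. A tangent cone of $W_M$ embeds isometrically in an ultralimit of blow-ups of $W_M$ at the same point. As $f$ is continuous, this is also an ultralimit of blow-ups of $Y \times \R$. Hence $\delta (W_M) = 0$.

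View $Y'$ as the subset $(Y \times \{0\}) \cup (C \times [0,\infty))$ of $W_M$. The inclusion is $1$-Lipschitz. It is isometric on each of the two pieces, because the metric of $W_M$ dominates the product metric. Let $(y,0)$ and $(c,s)$, with $c \in C$, be at distance $\ell$ in $Y'$. On the geodesic of $W_M$ from $(y,0)$ to $(c,s)$, let $(y_1, s_1)$ be the first point with $d(y_1, C) \leq M^{-1/2}$. Before this point we have $f \geq M^{1/2}$, so $\vert s_1 \vert \leq \ell M^{-1/2}$. Let $c_1$ be the projection of $y_1$ to $C$. Comparing with the product metric, the length of the geodesic is at least
$$d(y,c_1) + \sqrt{d(c_1,c)^2 + s^2} - (2+\ell) M^{-1/2} \geq \ell - (2+\ell) M^{-1/2}.$$
Thus $Y'$ embeds isometrically in an ultralimit of the spaces $W_M$. Its image is closed and convex, so $\delta (Y') = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp thm}]
Let $T$ be a tangent cone of $X$, and write $\vert x \vert$ for the distance from $x \in T$ to the apex. It suffices to bound $\delta (\nu)$ for finitely supported measures $\nu$ on $T$ whose barycenter is the apex.

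\emph{Dimension two.} Here $T$ is the cone over a generalized $m$-gon $L$ with edges of length $\frac{\pi}{m}$, where $m$ is at most $3$, $4$ or $6$ according to the type. At points that are not vertices we have $m=2$. Choose a finite subgraph of $L$ that contains the directions of the points of $\supp \nu$ and a shortest path between any two of them. Let $T'$ be the cone over this subgraph, with its edges stretched to length $\frac{\pi}{2}$.

The natural injection $T' \to T$ is $1$-Lipschitz and preserves $\vert \cdot \vert$. So the barycenter of $\nu$, viewed as a measure on $T'$, is again the apex. Let $\varepsilon > 0$. By Lemma \ref{right angled lemma}, there is a Hilbert space valued map $\Psi$ on $\supp \nu$ with
$$\Vert \Psi (x) \Vert = \vert x \vert, \qquad \angle (\Psi (x), \Psi (y)) \leq \frac{m}{2} \angle (x,y), \qquad \Big\Vert \int \Psi \, d\nu \Big\Vert \leq \varepsilon,$$
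where $\angle (x,y)$ is the angle at the apex of $T$. Define
$$\Phi (x) = \left( \sqrt{1 - \tfrac{4}{m^2}} \, \vert x \vert, \ \tfrac{2}{m} \Psi (x) \right).$$
Then $\Vert \Phi (x) \Vert = \vert x \vert$, and the vectors $\Phi (x)/\vert x \vert$ lie on a sphere of radius $\frac{2}{m}$ inside the unit sphere. Hence
$$\angle (\Phi (x), \Phi (y)) \leq \tfrac{2}{m} \angle (\Psi (x), \Psi (y)) \leq \angle (x,y),$$
so $\Phi$ is $1$-Lipschitz for the metric of $T$. Finally, $\Vert \int \Phi \, d\nu \Vert^2 \leq (1 - \frac{4}{m^2}) \int \vert x \vert^2 d\nu + \varepsilon^2$. Thus $\delta (\nu) \leq 1 - \frac{4}{m^2}$, which gives the three stated bounds.

\emph{General dimension.} We have $T = \R^{n-r} \times T_0$, where $T_0$ is the cone over a spherical building of rank $r \leq n$. We may assume $r \geq 1$. In the cone over a chamber, use as coordinates the distances $t(x) = (t_1 (x), \dots, t_r (x))$ to the walls. Then $\vert x \vert^2 = \langle Q^{-1} t(x), t(x) \rangle$, where $Q$ is the Gram matrix of the inner unit normals.

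For an irreducible finite Weyl group with Coxeter number $h$, the eigenvalues of this Gram matrix lie between $1 - \cos \frac{\pi}{h}$ and $1 + \cos \frac{\pi}{h}$ \cite{Coxeter}. By the classification, $h$ is at most four times the rank, so $1 - \cos \frac{\pi}{h} \geq \frac{2}{h^2} \geq \frac{1}{8n^2}$. Hence, as quadratic forms,
\begin{equation}
\label{gram}
\tfrac{1}{2} \, \mathrm{Id} \leq Q^{-1} \leq 8 n^2 \, \mathrm{Id}.
\end{equation}

Let $V$ be the vertex set of the spherical building. For $x$ in the cone over a chamber, define $\Psi (x) \in \ell^2 (V)$ by placing $t_i (x)$ at the vertex of this chamber opposite its $i$-th wall, and $0$ at all other vertices. This does not depend on the chamber. By \eqref{gram} we can define
$$\Phi (x) = \left( \tfrac{1}{\sqrt{2}} \Psi (x), \ (Q^{-1} - \tfrac{1}{2} \mathrm{Id})^{1/2} \, t(x) \right).$$
The map $\Phi$ is a linear isometry on the cone over each chamber. It therefore preserves norms and is $1$-Lipschitz on $T_0$.

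Any two points $x,y \in T_0$ lie in the cone over an apartment, which is a Euclidean space. Splitting $\Psi (x) - \Psi (y)$ into its positive and negative parts, we can write $x-y = x' - y'$ in this space, where $\Psi (x')$ and $\Psi (y')$ are these two parts. By \eqref{gram},
\begin{align*}
d(x,y)^2 \leq 2 \vert x' \vert^2 + 2 \vert y' \vert^2 & \leq 16 n^2 \Vert \Psi (x) - \Psi (y) \Vert^2 \\
& \leq 32 n^2 \Vert \Phi (x) - \Phi (y) \Vert^2.
\end{align*}
Extend $\Phi$ to $T$ by the identity on $\R^{n-r}$. The extension still preserves norms, is $1$-Lipschitz, and satisfies $d(x,y)^2 \leq 32 n^2 \Vert \Phi (x) - \Phi (y) \Vert^2$. By \eqref{variance},
$$\int \Vert \Phi \Vert^2 d\nu - \Big\Vert \int \Phi \, d\nu \Big\Vert^2 = \Var (\Phi_* \nu) \geq \frac{\Var (\nu)}{32 n^2} = \frac{1}{32 n^2} \int \Vert \Phi \Vert^2 d\nu.$$
Therefore $\delta (\nu) \leq 1 - \frac{1}{32 n^2}$.
\end{proof}

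\end{document}
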